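\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[Non-negatively curved focal submanifolds]{\textbf{Non-negatively curved focal submanifolds without the classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qian, Tang and Yan determined which focal submanifolds of isoparametric hypersurfaces in spheres with four or six principal curvatures have non-negative sectional curvature. Their proof runs through the classification of isoparametric hypersurfaces. We give a short proof that does not use it. One application of the Gauss equation excludes six principal curvatures. For four, it shows that the shape operators generate a representation of an orthogonal Lie algebra, which a dimension count identifies. We also shorten the proof of their criterion for a family of OT-FKM type to consist of products of spheres.
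\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A closed connected hypersurface $M^n$ of the unit sphere $S^{n+1}(1)$ is \emph{isoparametric} if its principal curvatures are constant. M\"unzner \cite{Mun} proved that the number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$, and that their multiplicities alternate between two values $m_1,m_2$. Moreover, $M$ is a tube around each of two closed connected submanifolds $M_+$ and $M_-$, of codimensions $m_1+1$ and $m_2+1$. These are the \emph{focal submanifolds}.

The classification for $g=4$ and $g=6$ took a long series of papers, among them \cite{CCJ07}, \cite{Chi20}, \cite{DN85} and \cite{Miy13}. It says that every family is homogeneous or of \emph{OT-FKM type} (\cite{OT}, \cite{FKM81}). To describe the latter, take anticommuting orthogonal complex structures $E_1,\dots,E_{m-1}$ on $\R^l$, where $l\geq m+2\geq3$, and define operators on $\R^l\oplus\R^l$ by
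$$P_0(u,v)=(u,-v),\quad P_1(u,v)=(v,u),\quad P_{1+\alpha}(u,v)=(E_\alpha v,-E_\alpha u).$$
The level sets of $F(x)=|x|^4-2\sum_{\alpha=0}^m\langle P_\alpha x,x\rangle^2$ in $S^{2l-1}(1)$ form an isoparametric family with $g=4$, $(m_1,m_2)=(m,l-m-1)$ and $M_\pm=\{F=\pm1\}$. When $4$ divides $m$, the family is \emph{definite} if $P_0\cdots P_m=\pm Id$, equivalently $E_1\cdots E_{m-1}=\pm Id$, and \emph{indefinite} otherwise. From the formula for $F$,
\begin{equation}\label{M+}
M_+=\{(u,v)~:~|u|^2=|v|^2=\tfrac12,\ \ v\perp u,E_1u,\dots,E_{m-1}u\}.
\end{equation}
So $M_+$ is the sphere bundle of the vector bundle $\eta$ over $S^{l-1}$ with fibres $\eta_z=\{z,E_1z,\dots,E_{m-1}z\}^\perp$ (c.f. \cite{Wa88}).

Qian, Tang and Yan \cite{QTY} studied the topology and the curvature of isoparametric families. Our main purpose is a new proof of their theorem on sectional curvature \cite[Theorem 3.1]{QTY}.

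\vspace{2mm}
\noindent\textbf{Theorem \ref{main}.}
\emph{Let $N$ be a focal submanifold with the induced metric.
\begin{itemize}
\item[(i)] For $g=4$, $N$ has non-negative sectional curvature if and only if it is congruent to one of the following:
\begin{itemize}
\item[(a)] $M_+$ of OT-FKM type with $(m_1,m_2)=(2,1)$, $(6,1)$, or $(4,3)$ in the definite case;
\item[(b)] $M_-$ of OT-FKM type with $(m_1,m_2)=(1,k)$;
\item[(c)] the focal submanifold with $(m_1,m_2)=(2,2)$ that is diffeomorphic to the oriented Grassmannian $\widetilde G_2(\R^5)$.
\end{itemize}
\item[(ii)] For $g=6$, every point of $N$ has a tangent plane of curvature at most $-2$.
\end{itemize}}
\vspace{2mm}

The proof in \cite{QTY} takes the classification as its starting point and finds a negatively curved plane in each family off the list, using Clifford systems, octonions and the explicit second fundamental forms of the homogeneous examples. We use only the eigenvalues of the shape operators $A_\xi$. They give (ii) at once. For $g=4$ they turn non-negative curvature into the identity
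$$A_\xi A_\zeta A_\xi=\langle\xi,\zeta\rangle A_\xi .$$
This identity determines the second fundamental form at a point and forces it to be parallel, so it determines $N$.

Several ingredients have earlier sources. Many of the planes chosen in \cite{QTY} are instances of those in Lemma \ref{gauss}, and our check that the listed examples are non-negatively curved is essentially theirs. Li and Zhang \cite{LZ} applied the Simons identity to focal submanifolds. The closest work is that of Ge, Tang and Yan \cite[Section 2]{GTY}, who showed in this way that, for $g=4$, the second fundamental form is parallel exactly where it vanishes on pairs of $(+1)$- and $(-1)$-eigenvectors. Both papers obtain their lists of parallel focal submanifolds from the classification and from case-by-case work such as \cite{TY15}. Lemma \ref{algebra} replaces that step. The identity displayed above defines the Duffin--Kemmer algebra of meson theory, whose modules and relation to orthogonal Lie algebras are classical (\cite{Ke43}, \cite{Bh45}). The rigidity of submanifolds with parallel second fundamental form is also classical (\cite{Fe80}, \cite{St79}). The arguments we need are all included.

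As a complement, we prove Theorems 2.2, 2.3 and 2.4 of \cite{QTY} together.

\vspace{2mm}
\noindent\textbf{Theorem \ref{top}.}
\emph{For a family of OT-FKM type, the following are equivalent:
\begin{itemize}
\item[(i)] $\eta$ is trivial;
\item[(ii)] $M_+$ is diffeomorphic (or homeomorphic, or homotopy equivalent) to $S^{l-1}\times S^{m_2}$;
\item[(iii)] $M$ is diffeomorphic (or homeomorphic, or homotopy equivalent) to $S^{l-1}\times S^{m_2}\times S^m$;
\item[(iv)] $(m_1,m_2)$ is $(1,2)$, $(2,1)$, $(1,6)$, $(6,1)$, $(2,5)$, $(5,2)$, $(3,4)$, or $(4,3)$ in the indefinite case.
\end{itemize}}
\vspace{2mm}

As in \cite{QTY}, this rests on Adams' theorem on the Hopf invariant. An explicit map, in the spirit of Milnor and Spanier \cite{MS60}, replaces the James--Whitehead theory, the $J$-homomorphism and the cancellation argument used there. The other results of \cite{QTY} are not treated here.

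Section \ref{sec2} proves Theorem \ref{top}, and Section \ref{sec3} proves Theorem \ref{main}. The two proofs are independent, apart from the description \eqref{Sp2} of one example.

\section{\textbf{Topology of a family of OT-FKM type}}\label{sec2}

We recall two facts from \cite{FKM81}. First, $M\cong M_+\times S^m$, since $P_0x,\dots,P_mx$ frame the normal bundle of $M_+$. Second, up to orthogonal equivalence $(E_1,\dots,E_{m-1})$ is determined by $l$ if $4\nmid m$, and by $l$ and $\tr(E_1\cdots E_{m-1})$ if $4\mid m$.

In the definite $(4,3)$ case we may thus take $E_1,E_2,E_3$ to be left multiplication by $\mathrm{i},\mathrm{j},\mathrm{k}$ on $\mathbb{H}^2$. Viewing $u,v$ as the rows of a matrix, \eqref{M+} becomes
\begin{equation}\label{Sp2}
M_+=\tfrac{1}{\sqrt2}\,Sp(2)\subset M_{2\times2}(\mathbb{H}).
\end{equation}

\begin{thm}\label{top}
The conditions \emph{(i)--(iv)} of the introduction are equivalent.
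\end{thm}

\begin{proof}
Condition (iv) says that $l\in\{4,8\}$ and the family is not the definite $(4,3)$ family. Condition (i) implies every version of (ii) and (iii), and each of these implies the homotopy version of (iii). So two implications remain.

\emph{(iv) implies (i).} Left multiplication by the imaginary units of $\mathbb{H}$ or $\mathbb{O}$ gives anticommuting orthogonal complex structures $E_1,\dots,E_{l-1}$ on $\R^l$. The first $m-1$ of them define the given family. Indeed, only $m=4$ needs checking, and there $E_4$ anticommutes with $E_1E_2E_3$, which therefore has trace zero. Now $E_mz,\dots,E_{l-1}z$ frame $\eta$.

\emph{(iii) implies (iv).} Suppose $M\simeq S^{l-1}\times S^{m_2}\times S^m$. The definite $(4,3)$ case is excluded by \eqref{Sp2}, because $\pi_6Sp(2)=0$ and $\pi_6S^3=\mathbb{Z}_{12}$. If $m_2=m$, then $l$ is odd, so $m=1$ and $M\cong SO(3)\times S^1$. This is excluded by $\pi_1$. Hence $m_2\neq m$.

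The manifold $M$ fibres over $S^{l-1}$ with fibre $S(\eta_z)\times S^m$, and $m_2<l-1$. So the class of $S(\eta_z)$ generates $H_{m_2}(M)\cong\mathbb{Z}$. Therefore the composite
$$r:S(\eta)\hookrightarrow M\simeq S^{l-1}\times S^{m_2}\times S^m\to S^{m_2}$$
has degree $\pm1$ on each fibre. For $z,w\in S^{l-1}$ write $w=t_0z+\sum_{\alpha=1}^{m-1}t_\alpha E_\alpha z+y$ with $y\in\eta_z$, and put
$$\mu(z,w)=\big(t_0,\dots,t_{m-1},\,|y|\,r(z,y/|y|)\big)\in S^{l-1},$$
the last entry being $0$ if $y=0$. The map $\mu(z,\cdot)$ is an iterated suspension of $r|_{S(\eta_z)}$, so it has degree $\pm1$. Since $\mu(z,z)$ is constant, $\mu$ has bidegree $(\mp1,\pm1)$. Its Hopf construction $S^{2l-1}\to S^l$ thus has Hopf invariant $\pm1$. By Adams \cite{Ad60}, such a map exists only for $l=1,2,4,8$, and here $l\geq3$.
\end{proof}

\section{\textbf{Sectional curvature of focal submanifolds}}\label{sec3}

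Let $N$ be a focal submanifold, $h$ its second fundamental form in the sphere, and $K$ its sectional curvature. We need the following result of M\"unzner (\cite{Mun}; see \cite[Corollary 3.22]{CR15}). For every unit normal vector $\xi$, the eigenvalues of the shape operator $A_\xi$ are $\cot(j\pi/g)$, $1\leq j\leq g-1$. If $g=4$ and $N$ has codimension $p+1$, where $\{p,q\}=\{m_1,m_2\}$, then the eigenvalues $1,0,-1$ have multiplicities $q,p,q$. In this case we call $(p,q)$ the \emph{type} of $N$.

\begin{thm}\label{main}
For $g=4$, $K\geq0$ if and only if $N$ is congruent to one of the submanifolds \emph{(a), (b), (c)} of the introduction. For $g=6$, every point of $N$ has a tangent plane with $K\leq-2$.
\end{thm}

The proof occupies Subsections \ref{s1}--\ref{s4}.

\subsection{The Gauss equation and the case $g=6$}\label{s1}

\begin{lem}\label{gauss}
Let $\lambda=\cot(\pi/g)$ with $g\geq3$, and let $\xi$ be a unit normal vector. If $X,Y$ are unit vectors with $A_\xi X=\lambda X$ and $A_\xi Y=-\lambda Y$, then
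$$h(X,X)=\lambda\xi,\qquad h(Y,Y)=-\lambda\xi,\qquad K(X,Y)=1-\lambda^2-|h(X,Y)|^2.$$
\end{lem}

\begin{proof}
For every unit normal vector $\zeta$ we have $\langle h(X,X),\zeta\rangle=\langle A_\zeta X,X\rangle\leq\lambda$, with equality for $\zeta=\xi$. Hence $h(X,X)=\lambda\xi$. Replacing $\xi$ by $-\xi$ gives $h(Y,Y)=-\lambda\xi$. The last formula is then the Gauss equation.
\end{proof}

For $g=6$ we have $\lambda^2=3$, so $K(X,Y)\leq-2$. This proves the theorem for $g=6$.

\subsection{The shape operators when $g=4$}\label{s2}
In this subsection and the next, $g=4$, $N$ has type $(p,q)$, and $K\geq0$. Fix $x\in N$ and an orthonormal basis $\xi_0,\dots,\xi_p$ of the normal space, and write $A_\alpha=A_{\xi_\alpha}$.

Let $\xi$ be a unit normal vector at $x$, and let $V_\pm$ be the $(\pm1)$-eigenspaces of $A_\xi$. Since $\lambda=1$ and $K\geq0$, Lemma \ref{gauss} gives $h(V_+,V_-)=0$. By polarization it also gives $h(V_\pm,V_\pm)\subset\R\xi$. As $V_+\oplus V_-$ is the image of $A_\xi$, it follows that $A_\xi A_\zeta A_\xi=0$ for $\zeta\perp\xi$. Together with $A_\xi^3=A_\xi$, this gives
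$$A_\xi A_\zeta A_\xi=\langle\xi,\zeta\rangle A_\xi\qquad\text{for all normal vectors }\xi,\zeta.$$
Polarizing in $\xi$, we get $A_\alpha A_\beta A_\gamma+A_\gamma A_\beta A_\alpha=\delta_{\alpha\beta}A_\gamma+\delta_{\beta\gamma}A_\alpha$. Subtracting the same identity with $\alpha$ and $\beta$ exchanged, we get
\begin{equation}\label{lie}
[[A_\alpha,A_\beta],A_\gamma]=\delta_{\beta\gamma}A_\alpha-\delta_{\alpha\gamma}A_\beta .
\end{equation}

Let $e_0,\dots,e_{p+1}$ be the standard basis of $\R^{p+2}$. Put $L_{ab}=e_ae_b^t-e_be_a^t\in\so(p+2)$ and $L_\alpha=L_{\alpha,p+1}$. For $0\leq\alpha,\beta,\gamma\leq p$,
$$[L_\alpha,L_\beta]=-L_{\alpha\beta},\qquad [L_{\alpha\beta},L_\gamma]=\delta_{\beta\gamma}L_\alpha-\delta_{\alpha\gamma}L_\beta,$$
and the remaining brackets follow from the Jacobi identity. So \eqref{lie} says that
$$\rho(L_\alpha)=iA_\alpha,\qquad\rho(L_{\alpha\beta})=[A_\alpha,A_\beta]$$
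defines a representation of $\so(p+2)$ on $T=T_xN\otimes\C$. All $L_{ab}$ with $a\neq b$ are conjugate to $L_0$ under $SO(p+2)$. Hence
\begin{equation}\label{spec}
\text{each such $\rho(L_{ab})$ has eigenvalues $i,0,-i$ with multiplicities $q,p,q$.}
\end{equation}

We recall the highest weight theory of $\so(d)$, $d\geq3$ (\cite[Lectures 18, 19]{FH91}). Weights $(\mu_1,\mu_2,\dots)$ record the eigenvalues $i\mu_1,i\mu_2,\dots$ of $L_{01},L_{23},\dots$. The irreducible representations whose highest weight has all entries in $\{0,\pm1\}$ are
\begin{itemize}
\item the exterior powers $\Lambda^k=\Lambda^k\C^d$ with $0\leq k<d/2$;
\item for even $d$, the two halves $\Lambda^{d/2}_\pm$ of $\Lambda^{d/2}\C^d$, with highest weights $(1,\dots,1,\pm1)$. Every reflection of $\R^d$ exchanges them.
\end{itemize}

\begin{lem}\label{algebra}
After replacing $\xi_0$ by $-\xi_0$ if necessary, one of the following holds:
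$$\begin{array}{ll}
q=1,& T\cong\Lambda^1;\\
(p,q)=(2,2),& T\cong\Lambda^2_+\oplus\Lambda^2_-;\\
(p,q)=(4,3),& T\cong\Lambda^3_+.
\end{array}$$
Consequently, in suitable orthonormal bases of the tangent and normal spaces, the matrices of $A_0,\dots,A_p$ depend only on $(p,q)$.
\end{lem}

\begin{proof}
By \eqref{spec}, every irreducible summand of $T$ is on the list above with $d=p+2$, and at least one is non-trivial. We count the kernel of $L_0$, which has dimension $p$ on $T$. Split $\C^{p+2}=\C^2\oplus\C^p$, where $L_0$ rotates $\C^2$ and kills $\C^p$. Then the kernel has dimension
$$\binom pk+\binom p{k-2}\ \text{ on }\Lambda^k,\qquad\qquad\binom p{p/2-1}\ \text{ on }\Lambda^{p/2+1}_\pm .$$
The second number is half of the first for $k=p/2+1$, because a reflection of $\C^p$ commutes with $L_0$ and exchanges the halves.

All these numbers are positive. The first exceeds $p$ for $2\leq k<p/2+1$, since then $k\leq p-1$. The second exceeds $p$ for $p\geq6$. So a non-trivial summand is $\Lambda^1$, or $\Lambda^3_\pm$ with $p=4$, or $\Lambda^2_\pm$ with $p=2$.

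A summand $\Lambda^1$ or $\Lambda^3_\pm$ accounts for the whole kernel, so it is all of $T$. Changing the sign of $\xi_0$ composes $\rho$ with conjugation by a reflection, and so turns $\Lambda^3_-$ into $\Lambda^3_+$.

In the remaining case $p=2$, and the non-zero weights of $\Lambda^2_+$ and $\Lambda^2_-$ are $\pm(1,1)$ and $\pm(1,-1)$. As $\rho(L_{01})$ is real and $\rho(L_{23})=iA_2$ is imaginary, complex conjugation on $T$ sends the weight $(\mu_1,\mu_2)$ to $(-\mu_1,\mu_2)$. So both halves occur, and together they account for the whole kernel. In each case $q$ is read off from $\dim T=p+2q$.

Thus any two tuples $(A_\alpha)$, $(A'_\alpha)$ of real symmetric matrices arising for the same $(p,q)$ satisfy $QA_\alpha=A'_\alpha Q$ for some invertible complex $Q$. Replacing $Q$ by $\operatorname{Re}Q+t\operatorname{Im}Q$ for a generic real $t$, we may take $Q$ real. Then $Q^tQ$ commutes with every $A_\alpha$, so the orthogonal matrix $Q(Q^tQ)^{-1/2}$ also conjugates $(A_\alpha)$ to $(A'_\alpha)$.
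\end{proof}

\subsection{Rigidity}\label{s3}

\begin{lem}\label{rigid}
Two focal submanifolds with $g=4$ and $K\geq0$ that have the same type are congruent.
\end{lem}

\begin{proof}
Since $\tr A_\xi=0$, $N$ is minimal. The Simons identity for a minimal submanifold of the unit sphere (\cite{Si68}; in this form, \cite[Lemma 2.1]{LZ}) reads
$$\tfrac12\Delta|h|^2=|\nabla h|^2+(\dim N)|h|^2-\sum_{\alpha,\beta}(\tr A_\alpha A_\beta)^2-\sum_{\alpha,\beta}\big|[A_\alpha,A_\beta]\big|^2 .$$
Polarizing $\tr A_\xi^2=2q|\xi|^2$ gives $\tr A_\alpha A_\beta=2q\delta_{\alpha\beta}$, so $|h|^2=2q(p+1)$ is constant. By \eqref{spec}, $|[A_\alpha,A_\beta]|^2=2q$ for $\alpha\neq\beta$. Therefore
$$|\nabla h|^2=2q(p+1)\big(2q+p-(p+2q)\big)=0 .$$

Let $\gamma$ be a geodesic of $N$ starting at $x$. Choose orthonormal tangent and normal frames $X_j$ and $\xi_\alpha$ along $\gamma$, parallel for the tangent and normal connections. In $\R^{n+2}$ we have
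$$\gamma'=\sum_jc_jX_j,\qquad X_j'=-c_j\gamma+\sum_\alpha\langle A_\alpha\gamma',X_j\rangle\xi_\alpha,\qquad\xi_\alpha'=-A_\alpha\gamma',$$
where the $c_j$ are constants. As $\nabla h=0$, the matrices of the $A_\alpha$ are constant too. So $\gamma$ is determined by the $c_j$, by these matrices, and by the initial frame $(x,X_j,\xi_\alpha)$.

Now let $N'$ be a second such submanifold of type $(p,q)$. Lemma \ref{algebra} gives frames at $x\in N$ and $x'\in N'$ in which the matrices agree. The orthogonal map of $\R^{n+2}$ that takes one frame to the other takes the geodesics of $N$ through $x$ onto those of $N'$ through $x'$. Both manifolds are closed and connected, so it takes $N$ onto $N'$.
\end{proof}

\subsection{The examples and the end of the proof}\label{s4}
By Lemmas \ref{algebra} and \ref{rigid}, it remains to check that the submanifolds (a), (b), (c) have $K\geq0$ and realize the types $(k,1)$, $(2,2)$ and $(4,3)$.

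\vspace{2mm}
\noindent\emph{\textbf{Type $(k,1)$.}}
For $m=1$ and $l=k+2$, the equation $F=-1$ says that $u$ and $v$ are linearly dependent. Hence
$$M_-=\{(w\cos t,\,w\sin t)~:~w\in S^{k+1}(1),\ t\in\R\},$$
with the product metric $dt^2+|dw|^2$. So $K\geq0$. This is (b). The families with multiplicities $(2,1)$ and $(6,1)$ are congruent to those with $(1,2)$ and $(1,6)$, with $M_+$ and $M_-$ exchanged \cite[6.5]{FKM81}. So the first two entries of (a) are also instances of (b).

\vspace{2mm}
\noindent\emph{\textbf{Type $(4,3)$.}}
By \eqref{Sp2}, the last entry of (a) is $Sp(2)$ with a metric induced from $M_{2\times2}(\mathbb{H})$. This metric is bi-invariant, so $K\geq0$.

\vspace{2mm}
\noindent\emph{\textbf{Type $(2,2)$.}}
The family with multiplicities $(2,2)$ consists of the orbits of $SO(5)$ in the unit sphere of $\Lambda^2\R^5$. Its focal submanifolds are $\C P^3$ and the orbit of unit decomposable bivectors, which is (c). (That no other family has these multiplicities \cite[Part II]{OT} serves only to make the name in (c) unambiguous.) This orbit is the compact symmetric space $SO(5)/(SO(2)\times SO(3))$. It is isotropy irreducible, so its invariant metric is the symmetric one up to scale, and $K\geq0$.

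\vspace{2mm}
This completes the proof of Theorem \ref{main}.\qed

\begin{rem}
The proof shows directly that, for $g=4$, non-negative curvature forces $\nabla h=0$, and hence a parallel Ricci tensor. This accounts for one direction of the observation in \cite[Remark 3.1]{QTY} that the non-negatively curved and the Ricci parallel focal submanifolds form the same list.
\end{rem}

\end{document}
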